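\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem*{propA}{Proposition A.1}
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\DeclareMathOperator{\sech}{sech}

\begin{document}

\title{The Infimum of the Euler-Helfrich Energy among Annuli}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Palmer and P\'ampano which determines the infimum of the Euler-Helfrich energy among topological annuli. Its eight cases are instances of a single formula, valid for both embedded and immersed surfaces.

We also decide exactly when a minimizer exists. At one borderline value of the parameters, previously asserted to have none, there is an embedded minimizer.

\medskip
\noindent\textsc{Key Words.} Helfrich energy, elastic boundary, Fenchel's Theorem.

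\noindent\textsc{MSC Classification (2020).} 49Q10, 53A05, 53A10.
\end{abstract}

\maketitle

\section{Introduction}

An open lipid membrane stores energy both in the bending of its surface and in the bending of its edge. To describe this, Palmer and P\'ampano \cite{PP} combined the surface energy of Helfrich \cite{H} with Euler's energy for curves, obtaining the \emph{Euler-Helfrich energy}
$$E[\Sigma]:=\int_\Sigma\left(a\left[H+c_o\right]^2+bK\right)d\Sigma+\oint_{\partial\Sigma}\left(\alpha\kappa^2+\beta\right)ds\,.$$
Here $H$ and $K$ are the mean and Gaussian curvatures of the surface and $\kappa$ is the curvature of its boundary. We take $a,\alpha,\beta>0$, spontaneous curvature $c_o\geq 0$ and any real saddle-splay modulus $b$.

The main result of \cite{PP}, Theorem 5.1, lists eight ranges of the parameters in which $E$ is bounded below among annuli, gives the infimum in each, and shows that the infimum is $-\infty$ otherwise. The sequel \cite{PP2} concentrates on axially symmetric discs, and a related energy is studied in \cite{GPT}. The original proof is the only one known to us. It obtains the lower bounds from a weighted arithmetic-geometric mean inequality, Wirtinger's inequality and an optimization over the boundary length. Unboundedness is proved in three separate cases, by deforming nodoids and catenoids isometrically into helicoidal surfaces of constant mean curvature, in one case after letting the nodoids degenerate to spheres. Non existence of minimizers relies in part on a symmetry result proved with Jacobi fields.

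In this paper the lower bound comes from completing one square and applying Fenchel's Theorem. Unboundedness comes from one observation: any embedded annulus of negative energy can be rolled up like a scroll. The surfaces which show that the lower bound is sharp therefore also settle all the unbounded cases, and no helicoidal deformation is needed. We keep several ideas from \cite{PP}, namely the use of the Gauss-Bonnet Theorem, the splittings of the surface density, the choice of test surfaces, and the idea of repeating a piece of negative energy many times.

The proof occupies Sections 2 and 3. Appendix A, which is not used in it, corrects one point. The proof in \cite{PP} asserts that there is no minimizer when $c_o=0$ and $0<b\leq 2\sqrt{\alpha\beta}$. We confirm this for $b<2\sqrt{\alpha\beta}$ and show that it is false for $b=2\sqrt{\alpha\beta}$. The value of the infimum is not affected.

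\section{Decomposition of the Energy}

Let $X:\Sigma\rightarrow{\bf R}^3$ be an immersion, of class $\mathcal{C}^4$ up to the boundary, of a compact oriented annulus with unit normal $\nu$. Signs are as in \cite{PP}. Thus $2H=-{\rm tr}\,d\nu$, so that $H<0$ on a sphere with its outward normal. Along the boundary, a prime denotes the derivative with respect to arc length, $T$ is the unit tangent, $n$ is the outward conormal and
$$T'=\kappa_g\,n+\kappa_n\,\nu\,,\qquad \kappa^2=\kappa_g^2+\kappa_n^2\,.$$
We use two classical results (see \cite{dC}). The first is the Gauss-Bonnet Theorem, which for an annulus says
\begin{equation}\label{GB}
\int_\Sigma K\,d\Sigma=\oint_{\partial\Sigma}\kappa_g\,ds\,.
\end{equation}
The second is Fenchel's Theorem: a closed regular curve in ${\bf R}^3$ satisfies $\oint\kappa\,ds\geq2\pi$, with equality exactly for convex plane curves.

Set $\sigma:=2\sqrt{\alpha\beta}$ and $\rho:=\sqrt{\alpha/\beta}$, so that
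$$\alpha\kappa^2+\beta=\alpha\left(\kappa-1/\rho\right)^2+\sigma\kappa\,.$$
Next, write $a(H+c_o)^2+bK=Q+b_*K$, where
$$\begin{array}{lll}
b_*:=b\,, & Q:=a(H+c_o)^2\,, & \text{if $c_o>0$ or $b\geq0$}\,,\\[2pt]
b_*:=0\,, & Q:=(a+b)H^2-b(H^2-K)\,,\quad & \text{if $c_o=0$ and $-a<b<0$}\,,\\[2pt]
b_*:=a+b\,,\quad & Q:=a(H^2-K)\,, & \text{if $c_o=0$ and $b\leq-a$}\,.
\end{array}$$
Since $H^2\geq K$, we always have $Q\geq0$. By \eqref{GB},
\begin{equation}\label{id}
E[\Sigma]=\int_\Sigma Q\,d\Sigma+\alpha\oint_{\partial\Sigma}\left(\kappa-1/\rho\right)^2ds+\oint_{\partial\Sigma}\left(\sigma\kappa+b_*\kappa_g\right)ds\,.
\end{equation}
The problem is governed by the number
$$E_*:=4\pi\left(\sigma-\lvert b_*\rvert\right).$$

\begin{lemma}\label{lower}
If $E_*\geq0$, then $E[\Sigma]\geq E_*$ for every immersed annulus. If equality holds, then $Q\equiv0$ and $\kappa\equiv1/\rho$. In that case, moreover, $\kappa_n\equiv0$ if $b_*\neq0$, and both boundary curves are circles if $E_*>0$.
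\end{lemma}
\noindent{\it Proof.\:} By \eqref{id}, the inequality $\lvert\kappa_g\rvert\leq\kappa$ and Fenchel's Theorem for the two boundary curves,
$$E[\Sigma]\geq\left(\sigma-\lvert b_*\rvert\right)\oint_{\partial\Sigma}\kappa\,ds\geq E_*\,.$$
Equality in the first step forces $Q\equiv0$, $\kappa\equiv1/\rho$ and, if $b_*\neq0$, $\lvert\kappa_g\rvert\equiv\kappa$. If $E_*>0$, equality in the second step makes the boundary curves planar, and hence circles. {\bf q.e.d.}

\section{Global Results for Annuli}

We first show that the value $E_*$ can be reached or approached, whatever its sign. We use cylindrical coordinates $(re^{i\vartheta},z)$.

\begin{lemma}\label{test}
For every choice of the parameters, there are smooth embedded annuli whose energies equal $E_*$ or converge to $E_*$.
\end{lemma}
\noindent{\it Proof.\:} An annulus with $Q\equiv0$ bounded by two circles of radius $\rho$ has
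\begin{equation}\label{circ}
E[\Sigma]=4\pi\sigma+b_*\int_\Sigma K\,d\Sigma\,.
\end{equation}
This formula applies to the first three of the following four families.

\smallskip
\emph{Nodoids, for $c_o>0$.} The equation $c_o(r-\rho^2/r)=\cos\varphi$ defines a smooth function $r(\varphi)>0$ on ${\bf R}$. Its derivative is $r_\varphi=-R\sin\varphi$, where $1/R:=c_o(1+\rho^2/r^2)$. Define $z(\varphi)$ by $z_\varphi=R\cos\varphi$, $z(0)=0$. The immersion $X=(re^{i\vartheta},z)$ has normal $\nu=(\cos\varphi\,e^{i\vartheta},\sin\varphi)$, and
$$\nu_\varphi=c_o\left(1+\rho^2/r^2\right)X_\varphi\,,\qquad \nu_\vartheta=c_o\left(1-\rho^2/r^2\right)X_\vartheta\,.$$
Hence $H=-c_o$ and $K\,d\Sigma=\cos\varphi\,d\varphi\,d\vartheta$. Since $r=\rho$ where $\cos\varphi=0$, the domains
$$\mathcal{N}_1:\ \frac{\pi}{2}\leq\varphi\leq\frac{3\pi}{2}\,,\qquad \mathcal{N}_2:\ \lvert\varphi\rvert\leq\frac{\pi}{2}\,,\qquad \mathcal{N}_4:\ \lvert\varphi\rvert\leq\frac{3\pi}{2}$$
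are bounded by circles of radius $\rho$. Their total curvatures are $-4\pi$, $4\pi$ and $-4\pi$. So $\mathcal{N}_1$ and $\mathcal{N}_4$ have energy $E_*$ if $b\geq0$, and $\mathcal{N}_2$ has energy $E_*$ if $b\leq0$. Both $\mathcal{N}_1$ and $\mathcal{N}_2$ are embedded, because $z(\varphi)$ is strictly monotone on each.

\smallskip
\emph{Catenoids, for $c_o=0$ and $b\geq0$.} Rescale the domain $r=\cosh z$, $\lvert z\rvert\leq h$, by the factor $\rho/\cosh h$. Its total curvature is $-4\pi\tanh h$. Its energy tends to $E_*$ as $h\rightarrow\infty$, and equals $E_*$ for all $h>0$ if $b=0$.

\smallskip
\emph{Spheres, for $c_o=0$ and $b\leq-a$.} The zone $\lvert z\rvert\leq h$ of the sphere $r^2+z^2=\rho^2+h^2$ has total curvature $4\pi h/\sqrt{\rho^2+h^2}$. Its energy tends to $E_*$ as $h\rightarrow\infty$, and equals $E_*$ for all $h>0$ if $b=-a$.

\smallskip
\emph{Planes, for $c_o=0$ and $-a<b<0$.} The planar annulus $\rho\leq r\leq\rho+1/h$ has only boundary energy, which tends to $4\pi\sigma=E_*$ as $h\rightarrow\infty$. {\bf q.e.d.}
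\medskip

Among immersions, one annulus of negative energy makes $E$ unbounded below, since its $m$-fold cover is an annulus with $m$ times the energy. To obtain embedded surfaces, we cut the cover open and separate its sheets.

\begin{lemma}\label{scroll}
If a smooth embedded annulus $A$ has $E[A]<0$, then the infimum of $E$ among embedded annuli is $-\infty$.
\end{lemma}
\noindent{\it Proof.\:} Parameterize $A$ by $[0,1]\times{\bf R}/2\pi{\bf Z}$ and lift to a map $X(t,\vartheta)$ on the strip $[0,1]\times{\bf R}$. Inside the strip, attach a rounded end to each of the sides $\vartheta=0$ and $\vartheta=2\pi m$ of the rectangle $[0,1]\times[0,2\pi m]$, so that the boundary becomes smooth, and remove a small disc from one end. Use the same two ends, up to translation, for all $m\in{\bf N}$. The result is an annulus $\Omega_m$, and by periodicity
$$E\left[X|_{\Omega_m}\right]=m\,E[A]+P\,,$$
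where the contribution $P$ of the ends does not depend on $m$.

Fix $m$ and consider on $\Omega_m$ the map
$$X_\epsilon:=X+\epsilon\,\vartheta\,\nu\,.$$
As $A$ is compact and embedded, $(p,h)\mapsto p+h\nu(p)$ is injective on $A\times(-\delta,\delta)$ for some $\delta>0$. For small $\epsilon>0$, the point $X_\epsilon(t,\vartheta)$ therefore determines both $\vartheta$ and $X(t,\vartheta)$, so $X_\epsilon$ is injective. Also $X_\epsilon\rightarrow X$ smoothly as $\epsilon\rightarrow0$. Thus, for small $\epsilon>0$, $X_\epsilon$ is an embedding with energy at most $mE[A]+P+1$. Now let $m\rightarrow\infty$. {\bf q.e.d.}
\medskip

We can now prove Theorem 5.1 of \cite{PP}. As in that paper, ${\underline E}:=2\sqrt{\alpha\beta}-\lvert b\rvert$.

\begin{theorem}\label{main}
Let $a,\alpha,\beta>0$, $c_o\geq0$ and $b\in{\bf R}$. Among embedded annuli, and also among immersed annuli,
$$\inf E=\begin{cases}4\pi\left(\sigma-\lvert b_*\rvert\right)&\text{if }\lvert b_*\rvert\leq\sigma=2\sqrt{\alpha\beta}\,,\\ -\infty&\text{otherwise}\,.\end{cases}$$
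Explicitly, the infimum is finite in exactly the following cases.
\begin{center}
\normalfont\small
\begin{tabular}{|c|l|c|l|}
\hline
Case & Parameters & Infimum & Realization\\
\hline
(i) & $c_o>0$, $b>0$, ${\underline E}\geq0$ & $4\pi(\sigma-b)$ & attained by $\mathcal{N}_1$ and $\mathcal{N}_4$\\
(ii) & $c_o>0$, $b=0$ & $4\pi\sigma$ & attained by several annuli\\
(iii) & $c_o>0$, $b<0$, ${\underline E}\geq0$ & $4\pi(\sigma+b)$ & attained by $\mathcal{N}_2$\\
(iv) & $c_o=0$, $b>0$, ${\underline E}\geq0$ & $4\pi(\sigma-b)$ & limit of catenoid domains\\
(v) & $c_o=0$, $b=0$ & $4\pi\sigma$ & attained by several annuli\\
(vi) & $c_o=0$, $b<-a$, ${\underline E}\geq-a$ & $4\pi(\sigma+a+b)$ & limit of spherical annuli\\
(vii) & $c_o=0$, $b=-a$ & $4\pi\sigma$ & attained by spherical annuli\\
(viii) & $c_o=0$, $-a<b<0$ & $4\pi\sigma$ & limit of planar annuli\\
\hline
\end{tabular}
\end{center}
There is no minimizer in cases (vi) and (viii), nor in case (iv) when ${\underline E}>0$.
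\end{theorem}
\noindent{\it Proof.\:} If $E_*\geq0$, Lemmas \ref{lower} and \ref{test} give $\inf E=E_*$. If $E_*<0$, Lemma \ref{test} provides an embedded annulus of negative energy, and Lemma \ref{scroll} gives $\inf E=-\infty$. The table is the condition $E_*\geq0$ written out using the definition of $b_*$. Its last column lists the surfaces of Lemma \ref{test}. In particular, both $\mathcal{N}_1$ and $\mathcal{N}_2$ minimize in case (ii), and all the catenoid domains do in case (v).

Suppose there is a minimizer in one of the cases in the last statement. By Lemma \ref{lower} it has $Q\equiv0$ and $\kappa\equiv1/\rho$. We claim that it is planar.
\begin{itemize}
\item In case (viii), $Q\equiv0$ means $H\equiv K\equiv0$.
\item In case (vi), the surface is totally umbilical, and $\kappa_n\equiv0$ rules out a sphere.
\item In case (iv) with ${\underline E}>0$, the surface is minimal and has a boundary circle with $\kappa_n\equiv0$. It is then tangent, along this circle, to the plane containing it. The height over that plane is a harmonic function with zero Cauchy data on a boundary curve, so it vanishes identically.
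\end{itemize}
On each boundary curve, $\kappa_g$ is therefore one of the constants $\pm1/\rho$, and $n=\rho^2\kappa_gT'$. The Divergence Theorem, an integration by parts and \eqref{GB} give
$$2\,{\rm Area}(\Sigma)=\oint_{\partial\Sigma}X\cdot n\,ds=\rho^2\oint_{\partial\Sigma}\kappa_g\,X\cdot T'\,ds=-\rho^2\oint_{\partial\Sigma}\kappa_g\,ds=0\,,$$
which is impossible. {\bf q.e.d.}

\begin{remark}
In case (i), $\mathcal{N}_1$ is always an embedded minimizer, but $\mathcal{N}_4$ may be only immersed. As $c_o\rho\rightarrow\infty$, we have $2c_oz\rightarrow\sin\varphi$, so $z$ acquires a zero in $(\pi/2,3\pi/2)$. Since $r$ is even and $z$ is odd, this produces a self-intersection.
\end{remark}

\begin{remark}
For discs, the right hand side of \eqref{id} gains the term $2\pi b_*$. Hence $E\geq2\pi(\sigma-\lvert b_*\rvert+b_*)$ if $\lvert b_*\rvert\leq\sigma$. Otherwise $\inf E=-\infty$, by omitting the hole in Lemma \ref{scroll}. When $c_o=0$ the bound is sharp. For $b_*\geq0$ take the flat disc of radius $\rho$. For $b_*<0$ take the larger cap bounded by a circle of radius $\rho$ in a sphere whose radius tends to infinity. The latter value, $2\pi\sigma+4\pi(a+b)$, should replace the one in Theorem 4.3 (i) of \cite{PP}.
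\end{remark}

\section*{Appendix A. A Minimizer in the Borderline Case}

Theorem \ref{main} settles the existence of minimizers except when $c_o=0$ and $b=\sigma$, where the infimum is zero. In this case the boundary of a minimizer need not consist of circles. By \eqref{id}, any minimal annulus with $\kappa_n\equiv0$ and $\kappa_g\equiv-1/\rho$ has zero energy. We construct one by closing up a long strip of a helicoid into a ring.

Asymptotic boundary curves of constant curvature occur in the thread problem, see \cite{GPT} and \cite{BHR}; the annuli of \cite{BHR} have cusps. Our surfaces resemble the bent helicoids of Meeks and Weber \cite{MW}. The Liouville problem below also arises, for the conjugate surfaces, in the study of free boundary minimal annuli \cite{LY} (see \cite{FHM} and \cite{KM} for related constructions). We solve it by the method of Crandall and Rabinowitz \cite{CR}.

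\begin{propA}
There is an embedded minimal annulus with $\kappa_n\equiv0$ and $\kappa_g\equiv-1/\rho$ on its boundary. Consequently, the infimum in case (iv) is attained when ${\underline E}=0$.
\end{propA}
\noindent{\it Proof.\:} By rescaling, it suffices to make $\kappa_g$ equal to one negative constant on the whole boundary.

\smallskip
\emph{Step 1: the metric.} On the flat strip $[-d,d]\times{\bf R}$, with coordinates $(x,y)$, consider
\begin{equation}\label{Liou}
\Delta u=e^{-2u}\,,\qquad \pm u_x=\frac{\sinh d}{\cosh^2d}\,e^u\quad\text{on }x=\pm d\,.
\end{equation}
The function $u_o:=\log\cosh x$ is a solution, and the linearization at $u_o$ is
$$L_dw:=\left(\Delta w+2w\sech^2x\,,\ \left[\pm w_x-w\tanh d\right]_{x=\pm d}\right).$$
For $v:=(\sinh x+x\sech x)\cos y$, a direct computation gives
\begin{equation}\label{Lv}
L_dv=\left(0,\pm q(d)\cos y\right),\qquad q(d):=2\left(1-d\tanh d\right)\sech d\,.
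\end{equation}
Let $d_o$ be the positive zero of $q$, which is simple. We regard $L_{d_o}$ as an operator $\mathcal{C}^{2,1/2}\rightarrow\mathcal{C}^{0,1/2}\times\mathcal{C}^{1,1/2}$, all functions being required to satisfy
$$w(x,y)=w(x,-y)=w(-x,y+\pi)\,.$$
It is a compact perturbation of the invertible Neumann operator $w\mapsto(\Delta w-w,\pm w_x)$, so it is Fredholm of index zero.

Its kernel is spanned by $v$. Indeed, if $\sum_{j\geq0}f_j(x)\cos jy$ is in the kernel, then $f_j$ has the parity of $j$, it solves $f_j''=(j^2-2\sech^2x)f_j$, and $g_j:=f_j'\cosh x-f_j\sinh x$ vanishes at $d_o$. Thus $f_1\cos y$ is a multiple of $v$. Next, $f_0$ is a multiple of $1-x\tanh x$, which has a simple zero at $d_o$, so $f_0=0$. If $j\geq2$ and $f_j\neq0$, normalize $(f_j(0),f_j'(0))$ to be $(1,0)$ or $(0,1)$. Then $f_j''>f_j>0$ for $x>0$. Hence $g_j(0)\geq0$ and $g_j'=(f_j''-f_j)\cosh x>0$, contradicting $g_j(d_o)=0$.

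The range of $L_{d_o}$ therefore has codimension one. By Green's identity with $v$, it does not contain $(0,\pm\cos y)$.

Let $w$ vary in a closed complement of $v$, and put
$$u(x,y):=u_o(x)+t\left[v\left(x,\frac{\pi y}{\ell}\right)+w\left(\frac{d_ox}{d},\frac{\pi y}{\ell}\right)\right].$$
In the variables $(d_ox/d,\pi y/\ell)$, problem \eqref{Liou} reads $G(t,\ell,d,w)=0$, where $G$ is smooth and vanishes for $t=0$. So $F:=G/t$ is smooth as well, and
$$F(0,\pi,d_o,w)=L_{d_o}w\,,\qquad F(0,\pi,d,0)=\left(0,\pm q(d)\cos y\right)$$
by \eqref{Lv}. It follows that the derivative of $F$ with respect to $(d,w)$ at $(0,\pi,d_o,0)$ is invertible. The Implicit Function Theorem gives $d$ and $w$ as smooth functions of $(t,\ell)$ near $(0,\pi)$. The resulting solutions $u$ of \eqref{Liou} are smooth by elliptic regularity, and they are even about both $y=0$ and $y=\ell$. Uniformly in $y$,
\begin{equation}\label{ux}
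u_x(0,y)=t\left[2\cos(\pi y/\ell)+o(1)\right]\qquad\text{as }(t,\ell)\rightarrow(0,\pi)\,.
\end{equation}

\smallskip
\emph{Step 2: the surface.} By \eqref{Liou}, the forms $e^{2u}(dx^2+dy^2)$ and $2\,dx\,dy$ satisfy the Gauss and Codazzi equations. By Bonnet's Theorem, they are the fundamental forms of a minimal immersion $X$ of the strip. Put $e_1:=e^{-u}X_x$ and $e_2:=e^{-u}X_y$. At the origin we prescribe $X=0$ and $(e_1,e_2,\nu)=(E_1,E_3,E_2)$, where $\{E_i\}$ is the standard basis. Then $X$ and its frame depend smoothly on $(t,\ell)$, and for $t=0$ we get the helicoid
$$X=\left(\sinh x\cos y,\ \sinh x\sin y,\ y\right).$$
The frame satisfies
\begin{equation}\label{frame}
\partial_xe_1=-u_y\,e_2\,,\qquad \partial_ye_2=-u_x\,e_1\,.
\end{equation}
By the second equation and \eqref{Liou}, both edges have $\kappa_n\equiv0$ and $\kappa_g\equiv-\sinh d/\cosh^2d$. By the first, the segments $y=0$ and $y=\ell$ are mapped into straight lines $\Lambda_0={\bf R}E_1$ and $\Lambda_1$. By the uniqueness in Bonnet's Theorem, the reflections of the strip in these segments correspond to the half turns about these lines. Hence
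$$X(x,y+2\ell)=\mathcal{M}X(x,y)\,,$$
where $\mathcal{M}$ is the composition of the two half turns.

\smallskip
\emph{Step 3: closing the strip.} The two lines are coplanar when
$$\det\left(E_1,e_1(0,\ell),X(0,\ell)\right)=0\,.$$
For $t=0$ this determinant is $\ell\sin\ell$, which has a simple zero at $\pi$. So we can choose a smooth function $\ell(t)$, with $\ell(0)=\pi$, for which the lines are coplanar. Then $\mathcal{M}$ is a translation if they are parallel. Otherwise it is a rotation about the axis perpendicular to both lines at their common point. From \eqref{ux} and \eqref{frame},
$$e_2(0,2\ell)-e_2(0,0)=-\int_0^{2\ell}u_x\,e_1\,dy=-2\pi t\,E_1+o(t)\,.$$
Thus, for small $t>0$, $\mathcal{M}$ is a non trivial rotation. Its angle is continuous in $t$ and tends to zero with $t$. For every large integer $m$ the angle therefore equals $2\pi/m$ at some $t_m$, with $t_m\rightarrow0$. For $t=t_m$, $X$ has period $2m\ell$ in $y$ and defines an immersed annulus.

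\smallskip
\emph{Step 4: embeddedness.} As $m\rightarrow\infty$, the piece $0\leq y\leq2\ell$ converges in $\mathcal{C}^1$ to one turn of the helicoid, so it is embedded for large $m$. The line $\Lambda_1$ tends to $\pi E_3+{\bf R}E_1$. Hence the two lines meet at a point $\xi E_1$ with $\lvert\xi\rvert\rightarrow\infty$, and their plane has an orthonormal basis $\{E_1,V\}$ with $V\rightarrow E_3$. Near this piece, the polar angle about the axis of $\mathcal{M}$ is
$$\Theta(p)=\arctan\frac{p\cdot V}{\lvert\xi-p\cdot E_1\rvert}\,,$$
and $\lvert\xi\rvert\,\Theta\circ X\rightarrow y$ in $\mathcal{C}^1$ on the piece. For large $m$ and each $x$, the function $\Theta\circ X$ is then small and strictly increasing in $y\in[0,2\ell]$, so it runs from $0$ to the rotation angle $2\pi/m$. The image of $0\leq y<2\ell$ thus lies in the wedge $0\leq\Theta<2\pi/m$, and its $m$ rotated copies are pairwise disjoint. {\bf q.e.d.}

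\begin{thebibliography}{99}

\bibitem{BHR} R. Boutillier, L. Hauswirth and M. Rodr\'iguez, Tensile minimal surfaces and thread boundary problems, arXiv:2609.36717.

\bibitem{CR} M. G. Crandall and P. H. Rabinowitz, Bifurcation from simple eigenvalues, \emph{J. Funct. Anal.} {\bf 8} (1971), 321--340.

\bibitem{dC} M. P. do Carmo, \emph{Differential Geometry of Curves and Surfaces}, Prentice-Hall, 1976.

\bibitem{FHM} I. Fern\'andez, L. Hauswirth and P. Mira, Free boundary minimal annuli immersed in the unit ball, arXiv:2208.14998.

\bibitem{GPT} A. Gruber, \'A. P\'ampano and M. Toda, Regarding the Euler-Plateau problem with elastic modulus, arXiv:2010.00149.

\bibitem{H} W. Helfrich, Elastic properties of lipid bilayers: theory and possible experiments, \emph{Z. Naturforsch. C} {\bf 28} (1973), 693--703.

\bibitem{KM} N. Kapouleas and P. McGrath, Free boundary minimal annuli immersed in the unit 3-ball, arXiv:2212.09680.

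\bibitem{LY} J. Lee and E. Yeon, A new approach to the Fraser-Li conjecture with the Weierstrass representation formula, arXiv:2009.09625.

\bibitem{MW} W. H. Meeks III and M. Weber, Bending the helicoid, arXiv:math/0511387.

\bibitem{PP} B. Palmer and \'A. P\'ampano, Minimizing configurations for elastic surface energies with elastic boundaries, arXiv:2010.16378. (Statements and their numbers refer to the arXiv text.)

\bibitem{PP2} B. Palmer and \'A. P\'ampano, The Euler-Helfrich functional, arXiv:2107.12500.

\end{thebibliography}

\end{document}
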